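\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}

\title{Realizing intermediate slow entropy in primitive substitutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The measure-theoretic complexity of a primitive substitution of constant length is either bounded or of polynomial growth. We show that this analog of the Morse--Hedlund Theorem fails for general primitive substitutions. For any $0<\alpha<\beta<1$, we construct one on six letters whose complexity lies between $\exp((\log n)^\alpha)$ and $\exp((\log n)^\beta)$. These systems are rigid and have a singular continuous spectral component of packing dimension zero. By a different argument, we show that a smaller gap does exist. If every eigenvalue of modulus one of the substitution matrix is a root of unity, then the complexity is either bounded or at least a power of $\log n$.
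\end{abstract}

\maketitle

\section{Introduction}
Let $(X,\sigma)$ be a subshift over a finite alphabet, and let $p_X(n)$ be the number of its words of length $n$. By the Morse--Hedlund Theorem~\cite{MH}, either $p_X$ is bounded or $p_X(n)>n$ for all $n$. Given an ergodic measure $\mu$ on $X$, Katok and Thouvenot~\cite{KT} and Ferenczi~\cite{Fer} considered the number $K(n,\varepsilon)$ of Hamming balls of radius $\varepsilon$ needed to cover most words of length $n$ (see Section~\ref{sec:slow}). Its growth rate is an isomorphism invariant, called the slow entropy or the measure-theoretic complexity. Ferenczi proved that $K(n,\varepsilon)$ is bounded in $n$ for every $\varepsilon$ exactly when $(X,\mu,\sigma)$ is a Kronecker system, that is, has discrete spectrum.

For general systems there is no gap above bounded growth. Ferenczi~\cite{Fer} gave examples of arbitrarily slow growth, and Cyr and Kra~\cite{CK} built minimal subshifts whose complexity is arbitrarily small along one sequence of scales and arbitrarily close to exponential along another. Such constructions choose new parameters at every scale. This leaves open whether there is a gap for primitive substitutions, where a single finite rule is repeated at all scales and $K(n,\varepsilon)\le p_X(n)=O(n)$.

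The known computations suggest a gap like that of Morse and Hedlund. The complexity is linear for the Morse and Chacon systems~\cite{Fer}. Zatitskiy~\cite{Z} showed that for injective primitive substitutions of constant length, $\log K(n,\varepsilon)$ is either bounded or comparable to $\log n$; see~\cite[Section~3.4.1]{VVZ} for a survey. Our main result is that these cases are not representative:

\begin{theorem}\label{thm:main}
For all $0<\alpha<\beta<1$, there is a primitive substitution on six letters such that for every sufficiently small $\varepsilon>0$,
$$
\exp\bigl((\log n)^\alpha\bigr)\le K(n,\varepsilon)\le\exp\bigl((\log n)^\beta\bigr)\quad\text{for all sufficiently large }n.
$$
The associated system is rigid, it is not a Kronecker system, and its maximal spectral type is carried by a set of packing dimension zero.
\end{theorem}

Thus a substitution can have slow entropy zero on the polynomial scale without having discrete spectrum, and substitutions realize infinitely many growth types between bounded and polynomial. Being rigid, these systems also have uncountable centralizers (see~\cite{DMR} for rigidity in substitution subshifts).

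The examples are obtained by changing the lengths of the letters in a Toeplitz substitution of length $q=4^b$. Host~\cite{H} and Clark and Sadun~\cite{CS} described the effect of the lengths on eigenvalues. The new ingredient is a resonance: we arrange that the blocks of level $k$ have lengths $2q^k$ and $2q^k\pm4^k$, so that the \emph{error} in the length at level $k$ is comparable to the \emph{length} at level $k/b$. A shift at one scale then creates, with some probability, a shift at a much smaller scale. The scales form a tree, and the exponent in Theorem~\ref{thm:main} measures the part of the tree along which a shift can percolate to the root.

In the other direction, the arbitrarily slow growth in~\cite{Fer} and~\cite{CK} is ruled out for a large class of substitutions, which includes our examples:

\begin{theorem}\label{thm:gap}
Assume that every eigenvalue of modulus one of the matrix of a primitive substitution is a root of unity. Then either the associated system is a Kronecker system, or there exist $\gamma,\varepsilon>0$ such that
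$$
K(n,\varepsilon)\ge(\log n)^\gamma\quad\text{for all sufficiently large }n.
$$
\end{theorem}

We deduce this from a log-H\"older bound for the continuous part of a spectral measure (Proposition~\ref{prop:spectral}). Bufetov, Marshall-Maldonado, and Solomyak~\cite{BMS} proved such a bound for weakly mixing substitutions whose matrix is irreducible and has no eigenvalue of modulus one, and Moll~\cite{Mo} proved one for the Chacon system. We follow their method, which goes back to Bufetov and Solomyak~\cite{BS}, and extend it to reducible matrices and mixed spectrum. Theorem~\ref{thm:main} shows that in this generality the bound cannot be improved to a H\"older bound.

The two theorems do not meet. We do not determine the optimal gap between $(\log n)^\gamma$ and $\exp((\log n)^\beta)$, and we do not treat eigenvalues of modulus one that are not roots of unity.

\section{Background and notation}

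\subsection{Substitutions}
A \emph{substitution} $\zeta$ on a finite alphabet $\A$ assigns a nonempty word to each letter, and acts on words by concatenation. Its \emph{matrix} records the number of occurrences of each letter in each $\zeta(a)$, and $\zeta$ is \emph{primitive} if some power of this matrix is positive. The subwords of the words $\zeta^k(a)$ then form the language $\CL(X)$ of a minimal subshift $(X,\sigma)$ with a unique invariant measure $\mu$ (see~\cite{Q}).

If $X$ is infinite, then by Durand, Host, and Skau~\cite[Theorem~24 and Proposition~25]{DHS} there is an integer $\Lambda$ with the following two properties. Every $u\in\CL(X)$ occurs in every word of $\CL(X)$ of length $\Lambda|u|$, and distinct occurrences of $u$ start at least $|u|/\Lambda$ apart. Consequently
\begin{equation}\label{eq:LR}
\frac1{\Lambda|u|}\le\mu([u])\le\frac{\Lambda}{|u|}.
\end{equation}

\subsection{Slow entropy and spectral measures}\label{sec:slow}
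For words $u,v$ of length $n$, let $d_H(u,v)$ be the proportion of positions at which they differ. The ball $B_\varepsilon(u)$ is the union of the cylinders $[v]$ with $d_H(u,v)<\varepsilon$. Then $K(n,\varepsilon)$ is the least number of such balls, centered at words of length $n$ in $\CL(X)$, whose union has measure greater than $1-\varepsilon$.

We write $e(x)=e^{2\pi ix}$, and $\|x\|$ for the distance from $x$ to $\Z$. For a vector, $\|\cdot\|$ is the maximum of this distance over the entries. The \emph{spectral measure} $\nu_f$ of $f\in L^2(\mu)$ is defined by $\langle f\circ\sigma^t,f\rangle=\int e(tx)\,d\nu_f(x)$. The system is \emph{rigid} if $\sigma^{t_i}$ tends to the identity in the strong operator topology for some sequence $t_i\to\infty$.

\subsection{Almost periods}
Define
$$
\Delta(t)=\mu\{y\colon y_t\ne y_0\}\quad\text{and}\quad R(n,\delta)=|\{0\le t<n\colon\Delta(t)\le\delta\}|.
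$$
The function $\Delta$ is even and subadditive. Both theorems are proved by estimating $R$.

\begin{lemma}\label{lem:periods}
Assume that $X$ is infinite, $0<\varepsilon<1/2$, and $n'=\lfloor n/2\Lambda\rfloor\ge1$. Then
$$
\frac{n'}{2R(n',4\Lambda^2\varepsilon)}\le K(n,\varepsilon)\le\frac{2\Lambda n}{R(n',\varepsilon^2/8)}.
$$
\end{lemma}
\begin{proof}
Write $H(y,t)=d_H(y_{[0,n)},y_{[t,t+n)})$. If $0\le t<n'$, then each word $u\in\CL(X)$ of length $t+1$ occurs at least $n/(2\Lambda(t+1))$ times in $y_{[0,n)}$. Summing over the words with $u_0\ne u_t$ and using~\eqref{eq:LR}, we get $H(y,t)\ge\Delta(t)/2\Lambda^2$ for every $y$.

Take a cover by $K=K(n,\varepsilon)$ balls. By invariance, for some $y$ at least half of the points $\sigma^sy$ with $0\le s<n'$ are covered. At least $n'/2K$ of them lie in one ball. Subtracting the least such $s$ from each of them gives integers $t$ with $\Delta(t)\le4\Lambda^2\varepsilon$. This proves the lower bound.

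For the upper bound, let $A$ be the set counted by $R(n',\varepsilon^2/8)$. Since $\int H(y,t)\,d\mu=\Delta(t)$, the average of $H(y,t)$ over $t\in A$ is at most $\varepsilon/4$ for all $y$ in a set $X_0$ of measure at least $1-\varepsilon/2$. For such $y$, at least half of the $t\in A$ have $H(y,t)<\varepsilon/2$. The words $y_{[t,t+n)}$ with $0\le t<n'$ are distinct, so $\mu(B_{\varepsilon/2}(y_{[0,n)}))\ge|A|/2\Lambda n$. A maximal $\varepsilon$-separated set of words $y_{[0,n)}$ with $y\in X_0$ therefore has at most $2\Lambda n/|A|$ elements, and its $\varepsilon$-balls cover $X_0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
Fix $\eta\in(\alpha,\beta)$ and $s\in(0,1)$ with $\eta/(1-s)<\beta$. Let $r$ be a large integer, to be chosen in terms of $\alpha,\beta,\eta,s$, and set
$$
b=\lceil r^{1/\eta}\rceil,\qquad q=4^b,\qquad \ell=b-r-2,\qquad L=4^\ell,\qquad P=4^rL=q/16.
$$
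We assume that $b\ge r+10$. Note that $\log r/\log b\to\eta$ as $r\to\infty$. In this section, $C_0$ denotes an absolute constant and $C_s$ a constant depending only on $s$. Constants implied by $O(\cdot)$ may depend on all of the parameters.

\subsection*{Step 1: the substitution}
For $z\in\Z$, let $\psi(z)\in\{0,1\}$ be the parity of the sum of the binary digits of $\lfloor z/L\rfloor\bmod4^r$. Thus $\psi$ has period $P$, is constant on each interval $[iL,(i+1)L)$, and vanishes on $[0,L)$. Define a substitution $\tau$ of length $q$ on $\{-1,0,1\}$ by
$$
\tau(c)_z=\begin{cases}c&\text{if }0\le z<4,\\ \psi(z+1)-\psi(z)&\text{if }4\le z<q.\end{cases}
$$
The sum of the first $z$ letters of $\tau(c)$ is $\psi(z)+c\min(z,4)$. In particular, the sum of all of its letters is $4c$.

Let $\A=\{(c,h)\colon c\in\{-1,0,1\},\ 0\le h<2+c\}$, an alphabet of six letters, and set $\varphi(c)=(c,0)\cdots(c,1+c)$. Cut $\tau(c)$ at multiples of $P$ into $2+c$ consecutive nonempty pieces, numbered from $0$. Let $\zeta(c,h)$ be the image of piece $h$ under $\varphi$. Then $\zeta\circ\varphi=\varphi\circ\tau$. Each piece contains all three symbols, so $\zeta$ is primitive. Its matrix has the same nonzero eigenvalues as that of $\tau$, namely $q,4,4$.

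We now put coordinates on the system $(X,\mu,\sigma)$ defined by $\zeta$. Let $\Z_q$ be the group of $q$-adic integers $x=\sum x_jq^j$, with Haar measure $\PP$. We discard the invariant null set of those $x$ whose digits are eventually less than $4$ or eventually equal to $q-1$. Define
$$
c_k(x)=\psi(x_v+1)-\psi(x_v),\quad\text{where $v\ge k$ is least with $x_v\ge4$}.
$$
Then $c_k(x)=\tau(c_{k+1}(x))_{x_k}$. Moreover,
\begin{equation}\label{eq:rare}
\E c_k=0\quad\text{and}\quad\PP(c_k\ne0)\le2/L.
\end{equation}
Let $Y=\{(x,h)\colon0\le h<2+c_0(x)\}$, with the measure $\frac12\PP\times(\text{counting})$. Let $T$ be the tower map, which increases $h$ by one if possible and otherwise sends $(x,h)$ to $(x+1,0)$. The \emph{letter} of $(x,h)$ is $(c_0(x),h)\in\A$.

The \emph{$k$-block} of $y=(x,h)$ is the set of points of $Y$ whose digits $x_j$ agree with those of $y$ for all $j\ge k$. It is an orbit segment of $2q^k+4^kc_k(x)$ points, and its letters spell $\zeta^k(\varphi(c_k(x)))$. These blocks exhaust the orbit of $y$, so reading letters along orbits defines a factor map from $Y$ to $(X,\mu,\sigma)$.

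This map is injective. Indeed, the letters determine $h$ and the sequence $i\mapsto c_0(x+i)$. This sequence is constant on every residue class modulo $q$ except the four on which the lowest digit of $x+i$ is less than $4$. So it determines $x_0$. On the class of $-x_0$ it equals the corresponding sequence for $(x-x_0)/q$, and we recover all the digits by induction. We therefore identify $X$ with $Y$, and write $\mu$ for the measure on $Y$.

Set
$$
g_j(x)=\psi(x_j)+c_{j+1}(x)\min(x_j,4)\quad\text{and}\quad\Psi_k(x)=\sum_{j<k}4^jg_j(x).
$$
Then $|g_j|\le5$, and $g_j$ depends only on the digits from $j$ on. The number $\Psi_k(x)$ is the sum of $c_0$ over the elements of $\Z_q$ that precede $x$ in its $k$-block. If $J(c)$ denotes the closed interval between $0$ and $c$, then
\begin{equation}\label{eq:Psi}
\Psi_k(x)\in4^kJ(c_k(x))+[0,4^k/3].
\end{equation}
This follows by induction on $k$. The endpoints of $g_{k-1}+J(c_{k-1})$ are consecutive partial sums of $\tau(c_k)$, so this interval is contained in $[0,1]+4J(c_k)$.

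Finally, if $t\ge0$ and $T^n(x,h)=(x',h')$ with $x'=x+t$, then
\begin{equation}\label{eq:time}
n=2t+D+h'-h,\quad\text{where}\quad D=\sum_{i<t}c_0(x+i)=\sum_{j\ge0}4^j\bigl(g_j(x')-g_j(x)\bigr).
\end{equation}
The last sum has finitely many nonzero terms. If $t\le q^k$, then $x$ and $x'$ lie in equal or adjacent $k$-blocks, and so~\eqref{eq:Psi} gives
\begin{equation}\label{eq:Dsize}
|D|\le4^{k+1}.
\end{equation}

\subsection*{Step 2: passing from one scale to a smaller one}
Write $\Delta_m=\Delta(4^m)$ and $p_i=\min(1,4^{i-\ell})$.

\begin{lemma}\label{lem:recursion}
For all $k\ge0$ and $0\le i<b$,
$$
\Delta_{bk+i+1}\le C_0\,p_i\sum_{j\ge0}2^{-|j-k|}\Delta_j+O(2^{-k}).
$$
\end{lemma}
\begin{proof}
We may assume that $k$ is large. Set $t=2\cdot4^iq^k$, so that $2t=4^{bk+i+1}$. Let $x$ have law $\PP$, and put $x'=x+t$, $D_j=g_j(x')-g_j(x)$, and $D=\sum4^jD_j$. The points $x$ and $x'$ have the same digits below $k$. We first check that
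\begin{equation}\label{eq:Dj}
\PP(D_j\ne0)\le8\,p_i2^{-|j-k|}.
\end{equation}
If $j>k$, then $D_j\ne0$ requires the carry to reach digit $j$. This has probability $2\cdot4^{i-b}q^{-(j-k-1)}$. If $j=k$, it requires either $\psi(x'_k)\ne\psi(x_k)$, which has probability at most $2p_i$, or that one of $c_{k+1}(x),c_{k+1}(x')$ be nonzero, which has probability at most $4/L\le4p_i$. If $j<k$, it requires $c_{j+1}(x)\ne c_{j+1}(x')$. Then $x_{j+1},\dots,x_{k-1}$ are all less than $4$ and $c_k(x)\ne c_k(x')$. By independence and~\eqref{eq:rare}, this has probability at most $4p_i(4/q)^{k-1-j}$. This proves~\eqref{eq:Dj}.

Let $k_1=\lceil k/2\rceil$ and $k_2=\lceil3k/4\rceil$. Let $\tilde x$ have the same digits as $x$ below $k_2$, and new independent uniform digits from $k_2$ on. Then $\tilde x$ has law $\PP$ and is independent of $D^*=\sum_{j\ge k_2}4^jD_j$. Let $G$ be the event that:
\begin{enumerate}
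\item $x$ has a digit $\ge4$ with index in $[k_1,k_2)$, and another with index in $[k_2,k)$;
\item $x'_j=x_j$ for all $j\ge2k$;
\item $\sum_{j<k_1}x_jq^j$ is at distance more than $5\cdot16^k$ from both $0$ and $q^{k_1}$.
\end{enumerate}
Since $b\ge10$, the complement of $G$ has probability $O(2^{-k})$.

On $G$ we have $D=D^*$ and $|D|\le4\cdot16^k$, and $c_{k_1}$ takes the same value at $x$, $x'$, and $\tilde x$. Hence for each $h<2+c_0(x)$, the points $(x,h)$, $(x',h)$, $(\tilde x,h)$ occupy the same position in $k_1$-blocks spelling the same word. This position is more than $|D|$ away from the ends. By~\eqref{eq:time}, $T^{2t}(x,h)=T^{-D}(x',h)$, and this point has the same letter as $T^{-D^*}(\tilde x,h)$. Summing over $h$, taking expectations, and using the independence of $\tilde x$ and $D^*$, we obtain
$$
\Delta(2t)\le\E\,\Delta(D^*)+O(2^{-k}).
$$
By subadditivity, $\Delta(D^*)\le10\sum_j\one_{\{D_j\ne0\}}\Delta_j$. The lemma now follows from~\eqref{eq:Dj}.
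\end{proof}

\subsection*{Step 3: the upper bound, rigidity, and the spectrum}
Set $S(M)=\sum_{m\le M}\Delta_m^s$. Raise the inequality of Lemma~\ref{lem:recursion} to the power $s$, use the subadditivity of $u\mapsto u^s$, and sum over $i<b$ and $k\le M/b$. The terms with $j>2M/b$ contribute $O(1)$. Only $b-\ell=r+2$ of the $p_i$ equal $1$ and the others decay geometrically, so $\sum_ip_i^s\le C_sr$. After enlarging $C_s$, we obtain
$$
S(M)\le C_sr\,S(2M/b)+O(1).
$$
Iterating gives $S(M)=O(M^\gamma)$ with $\gamma=\log(C_sr)/\log(b/2)$. As $\gamma\to\eta$ when $r\to\infty$, we can choose $r$ and $\kappa$ with $\gamma/(1-s)<\kappa<\beta$.

Let $F=\{m\ge1\colon\Delta_m>m^{-\kappa}\}$. Then
\begin{equation}\label{eq:F}
|F\cap[1,M]|\le M^{\kappa s}S(M)=O(M^\kappa)\quad\text{and}\quad\sum_{m\notin F}\Delta_m<\infty.
\end{equation}
The second statement follows by partial summation, since $\Delta_m\le\Delta_m^sm^{-\kappa(1-s)}$ for $m\ge1$ outside $F$, and $\kappa(1-s)>\gamma$.

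Given $\delta>0$, choose $m_0$ such that the sum of $3\Delta_m$ over $m\ge m_0$ with $m\notin F$ is at most $\delta$. If every nonzero base $4$ digit of $t$ has its index in $[m_0,\infty)\setminus F$, then $\Delta(t)\le\delta$. Therefore
$$
R(4^M,\delta)\ge4^{M-m_0-|F\cap[1,M]|}.
$$
By Lemma~\ref{lem:periods} and~\eqref{eq:F}, for each $\varepsilon$ we have $\log K(n,\varepsilon)\le(\log n)^\beta$ for all large $n$.

If $f$ is the indicator of a cylinder of length $w$, then $\|f\circ\sigma^t-f\|_2^2\le w\Delta(t)$. So~\eqref{eq:F} implies that $\sigma^{4^m}$ tends to the identity along $m\notin F$, and the system is rigid. It also implies that
$$
\int\sum_{m\notin F}|e(4^m\omega)-1|^2\,d\nu_f(\omega)<\infty.
$$
Hence $\nu_f$ is carried by the union over $m_0$ of the sets
$$
Z_{m_0}=\{\omega\in[0,1)\colon\|4^m\omega\|<1/16\text{ for all }m\ge m_0\text{ with }m\notin F\}.
$$
The translates of such functions $f$ span a dense subspace, so the same holds for the maximal spectral type. If $\|4^m\omega\|<1/16$, then the base $4$ digits of $\omega$ in places $m+1$ and $m+2$ are equal. Thus $Z_{m_0}$ is covered by $4^{m_0+O(M^\kappa)}$ intervals of length $4^{-M}$. It has upper box dimension zero, and so the union has packing dimension zero.

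\subsection*{Step 4: propagating a displacement}
For the lower bound, we need to know that $\psi$ is far from its translates.

\begin{lemma}\label{lem:morse}
Let $z_0\in\Z$ satisfy $\dist(z_0,P\Z)\ge2L$. As $z$ runs over $P$ consecutive integers, $\psi(z+z_0)-\psi(z)$ takes each of the values $1$ and $-1$ at least $P/8$ times.
\end{lemma}
\begin{proof}
Let $\rho_p(u)$ be the autocorrelation at shift $u$ of the $\pm1$-valued Thue--Morse word of length $2^p$, read cyclically. Then $\rho_0=1$, and for $p\ge1$,
$$
\rho_p(2u)=\rho_{p-1}(u),\qquad\rho_p(2u+1)=-\tfrac12\bigl(\rho_{p-1}(u)+\rho_{p-1}(u+1)\bigr).
$$
For $p\ge1$, it follows that $\rho_p(u)+\rho_p(u+1)$ is half of a difference of two values of $\rho_{p-1}$, and so has modulus at most $1$. Hence $\rho_p(u)\le1/2$ for odd $u$ and $p\ge2$, while $\rho_1(u)=-1$ for odd $u$. By the first relation, $\rho_p(u)\le1/2$ whenever $2^p\nmid u$.

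Set $u=\lfloor z_0/L\rfloor$. Neither $u$ nor $u+1$ is divisible by $4^r$. The proportion of $z$ with $\psi(z+z_0)\ne\psi(z)$ is a convex combination of $\frac12(1-\rho_{2r}(u))$ and $\frac12(1-\rho_{2r}(u+1))$, so it is at least $1/4$. The two signs occur equally often over a period.
\end{proof}

Fix $n\ge0$. For $y=(x,h)$, write $T^ny=(x',h')$ with $x'=x+t(y)$. Let $\CG_k$ be the $\sigma$-algebra generated by the digits from $k$ on. Conditionally on $\CG_k$, the point $y$ is uniformly distributed in its $k$-block. Define
$$
E_k=\bigl\{y\colon\|t(\tilde y)/4^{k+1}\|\ge1/16\text{ for every $\tilde y$ in the $k$-block of }y\bigr\}\in\CG_k.
$$
The \emph{children} of an integer $k\ge2$ are the $r-2$ integers $bk+i$ with $\ell+2\le i<\ell+r$.

\begin{lemma}\label{lem:propagate}
Set $\lambda=1/300$. If $j$ is a child of $k$, then $\mu(E_k\mid\CG_{k+1})\ge\lambda$ on $E_j$.
\end{lemma}
\begin{proof}
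Write $j=bk+i$, and fix a $(k+1)$-block $H\subset E_j$. The segment $T^nH$ meets at most three $(k+1)$-blocks. So there is a segment $I\subset H$ with $|I|\ge|H|/3$ such that $T^nI$ lies in a single $(k+1)$-block. Note that $I$ contains at least $P=q/16$ consecutive complete $k$-blocks.

The terms of index greater than $k$ in the last sum of~\eqref{eq:time} are constant on $I$, and $|h'-h|\le2$. So there is $t_0\in\R$ such that
\begin{equation}\label{eq:t0}
\bigl|t(y)-t_0+\tfrac12\bigl(\Psi_{k+1}(x')-\Psi_{k+1}(x)\bigr)\bigr|\le1\quad\text{for all }y\in I.
\end{equation}
Let $z_0$ be an integer nearest to $t_0/q^k$. By~\eqref{eq:Psi} and~\eqref{eq:t0}, we have $|t(y)/q^k-z_0|\le1$ on $I$. This has two consequences. First, $x'_k$ is congruent modulo $q$ to one of $x_k+z_0-1$, $x_k+z_0$, $x_k+z_0+1$. Second, since $I\subset E_j$ and $4^{i+1}$ divides $P$,
$$
\dist(z_0,P\Z)\ge\dist(z_0,4^{i+1}\Z)\ge4^{i-1}-1\ge2L.
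$$
Thus Lemma~\ref{lem:morse} applies to $z_0$.

Call $z$ \emph{regular} if $z$ and $z+z_0$ are both at distance at least $8$ from $L\Z$. Suppose that $y\in I$ and that $z=x_k$ is regular. Then $x_k,x'_k\ge4$, we have $c_k(x)=c_k(x')=0$, and $\psi(x'_k)=\psi(z+z_0)$. By~\eqref{eq:Psi}, both $\Psi_k(x)$ and $\Psi_k(x')$ lie in $[0,4^k/3]$. Also $c_{k+1}(x)$ and $c_{k+1}(x')$ are constant on $I$. Substituting $\Psi_{k+1}=4^kg_k+\Psi_k$ in~\eqref{eq:t0}, we find a number $t_1$, independent of $y$ and $z$, such that
$$
\Bigl|\frac{t(y)}{4^{k+1}}-t_1+\frac{\psi(z+z_0)-\psi(z)}8\Bigr|\le\frac1{24}+\frac1{4^{k+1}}\le\frac1{16}.
$$
There is a sign $\iota\in\{1,-1\}$ with $\|t_1-\iota/8\|\ge1/8$. Therefore $E_k$ contains every $k$-block inside $I$ whose digit $z$ is regular and satisfies $\psi(z+z_0)-\psi(z)=\iota$. By Lemma~\ref{lem:morse}, there are at least $P/8-30P/L\ge q/256$ such blocks. Each has $2q^k$ points, while $|H|\le2q^{k+1}+4^{k+1}$. The lemma follows.
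\end{proof}

\subsection*{Step 5: the lower bound}
Write $\varrho=r-2$, and take $r$ large enough that $\lambda\varrho\ge2$ and $\log\varrho/\log b>\alpha$. Consider the tree with root $2$ in which each vertex is joined to its children. Generation $g$ consists of $\varrho^g$ distinct integers in $[2b^g,3b^g)$. Fix $g\ge1$, call the vertices of generation $g$ \emph{leaves}, and set $n_g=4^{3b^g}$.

Let $0\le n<n_g$. Call a leaf $j$ \emph{marked} if the coefficient of $4^j$ in the base $4$ expansion of $n$ is $1$ or $2$. In that case $\|n/(2\cdot4^{j+1})\|\ge1/8$. Since $t(y)\le n<q^{3b^{g-1}}$, equations~\eqref{eq:time} and~\eqref{eq:Dsize} give
$$
|t(y)-n/2|\le3\cdot4^{3b^{g-1}}\le4^{j+1}/16.
$$
So $E_j=Y$ for every marked leaf $j$.

We claim that if at least a quarter of the leaves are marked, then
\begin{equation}\label{eq:root}
\mu(E_2)\ge\lambda/12.
\end{equation}
We compare with independent percolation. Let $(U_k)$ be independent uniform variables on $[0,1]$, independent of $y$. For a vertex $k$ of generation less than $g$, let $E_k^*\in\CG_{k+1}$ be the union of the events $E_j$ over the children $j$ of $k$. On $E_k^*$, declare $k$ \emph{open} if $E_k$ occurs and $U_k\le\lambda/\mu(E_k\mid\CG_{k+1})$. Off $E_k^*$, declare it open if $U_k\le\lambda$.

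By Lemma~\ref{lem:propagate}, $k$ is open with probability exactly $\lambda$, conditionally on $\CG_{k+1}$ and the $U_j$ with $j>k$. These data determine the state of every larger vertex. So the vertices are open independently, each with probability $\lambda$.

Let $Z$ be the number of marked leaves all of whose ancestors are open. If $Z>0$, then induction along the path from such a leaf to the root shows that $E_2$ occurs. We use the second moment method, as in Lyons~\cite{L}. We have $\E Z\ge(\lambda\varrho)^g/4$. Grouping pairs of distinct leaves by the generation $u$ of their last common ancestor,
$$
\E Z^2\le\Bigl(1+\sum_{u=0}^{g-1}\varrho^{g-u}\lambda^{g-u-1}\Bigr)\E Z\le\frac3\lambda(\lambda\varrho)^g\,\E Z.
$$
Thus $Z>0$ with probability at least $(\E Z)^2/\E Z^2\ge\lambda/12$, proving~\eqref{eq:root}.

On $E_2$, the integer $t(y)$ is not divisible by $4^3$, and so $x'_0\ne x_0$. Since the letters generate, there is a function of finitely many letters, say $w$ of them, that agrees with $x_0$ outside a set of measure $\lambda/48$. Then~\eqref{eq:root} gives $\lambda/12\le\lambda/24+w\Delta(n)$. Hence $\Delta(n)\ge\delta_0:=\lambda/24w$, a constant independent of $g$ and $n$.

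If $n$ is uniformly distributed in $[0,n_g)$, then the leaves are marked independently with probability $1/2$. By Hoeffding's inequality,
$$
R(n_g,\delta)\le n_g\exp(-\varrho^g/8)\quad\text{for all }\delta<\delta_0.
$$
Given a large $N$, take the largest $g$ with $n_g\le N$, and cover $[0,N)$ by at most $2N/n_g$ intervals of length $n_g$. Taking differences within each interval and using subadditivity, we get
$$
R(N,\delta/2)\le\frac{2N}{n_g}R(n_g,\delta)\le2N\exp(-\varrho^g/8).
$$
By the choice of $g$, the number $\varrho^g$ is at least a constant multiple of $(\log N)^{\log\varrho/\log b}$. Lemma~\ref{lem:periods} now gives $\log K(n,\varepsilon)\ge(\log n)^\alpha$ for all large $n$, whenever $8\Lambda^2\varepsilon<\delta_0$. In particular $K(n,\varepsilon)$ is unbounded, so by~\cite[Proposition~3]{Fer} the system is not a Kronecker system. This proves Theorem~\ref{thm:main}.\hfill$\square$

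\section{The complexity gap}

\subsection{Reduction to a spectral estimate}
Let $\zeta$ satisfy the hypothesis of Theorem~\ref{thm:gap}. We may assume that $X$ is infinite. Let $f$ be the indicator of the cylinder of a letter, and let $\nu$ be the continuous part of $\nu_f$. Write $I(\omega,r)$ for the closed interval of radius $r$ around $\omega$ in $\R/\Z$. In this section, $C$, $c$, and $\kappa$ denote positive constants depending only on $\zeta$, whose values may change between occurrences.

\begin{proposition}\label{prop:spectral}
There is $\gamma>0$ such that $\nu(I(\omega,1/2N))\le C(\log N)^{-\gamma}$ for all $\omega$ and all $N\ge2$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:gap}, assuming Proposition~\ref{prop:spectral}]
Suppose that the system is not a Kronecker system. Since the letters generate, we can choose $f$ such that $\delta=\nu(\R/\Z)>0$. For every $t$,
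$$
2\bigl(\delta-\operatorname{Re}\hat\nu(t)\bigr)\le\|f\circ\sigma^t-f\|_2^2\le\Delta(t).
$$
So $|\hat\nu(t)|\ge\delta/2$ whenever $\Delta(t)\le\delta$. The Fej\'er kernel of order $2n$ is at most $Cn/(1+n^2\|x\|^2)$. Integrating it against $\nu\times\nu$ and applying Proposition~\ref{prop:spectral}, we obtain
$$
\frac{\delta^2}4R(n,\delta)\le\sum_{|t|<n}|\hat\nu(t)|^2\le C\iint\frac{n\,d\nu(x)\,d\nu(x')}{1+n^2\|x-x'\|^2}\le\frac{Cn}{(\log n)^\gamma}.
$$
Lemma~\ref{lem:periods} gives the conclusion, with any exponent smaller than $\gamma$.
\end{proof}

\subsection{Return words and twisted sums}
Replacing $\zeta$ by a power preserves $X$ and the hypothesis on the eigenvalues. So we may assume that $\zeta(a)$ begins with $a$ for some letter $a$. Let $u=\lim\zeta^k(a)$ be the resulting one-sided fixed point.

Let $V$ be the finite set of \emph{return words} to $a$. These are the words $v$ that begin with $a$, contain no other $a$, and satisfy $va\in\CL(X)$. Passing to a further power, we may assume that every $va$ with $v\in V$ occurs in the image of every letter. Each $\zeta(v)$ factors uniquely into return words, and this defines a substitution $\xi$ on $V$ with positive matrix (see Durand~\cite{D}). The factorization $u=v_0v_1\cdots$ into return words is a fixed point of $\xi$.

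Define $h_k=(|\zeta^k(v)|)_{v\in V}\in\Z^V$. Then $h_{k+1}=Bh_k$ for an integer matrix $B$. The entries of $h_k$ and the lengths of the images of letters under $\zeta^k$ are all comparable to $\theta^k$, where $\theta>1$ is the Perron--Frobenius eigenvalue. Let $W$ be the real span of the vectors $h_k$. By the Cayley--Hamilton Theorem, the characteristic polynomial of the matrix of $\zeta$ annihilates $B|_W$. Thus every eigenvalue of $B|_W$ of modulus one is a root of unity.

For a word $w$, set $\Phi(w,\omega)=\sum_{j}f(w_j)e(-j\omega)$, where $f$ is regarded as a function of a letter. Set $A_N(\omega)=\frac1N\sum_{n<N}e(-n\omega)f\circ\sigma^n$, and let $A_\infty(\omega)$ be its limit in $L^2$. By the spectral theorem and the fact that $\nu$ has no atoms,
\begin{equation}\label{eq:fejer}
\nu(I(\omega,1/2N))\le\frac{\pi^2}4\|A_N(\omega)-A_\infty(\omega)\|_2^2\le\frac{\pi^2}4\|A_N(\omega)\|_2^2.
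\end{equation}
From now on, we write $Q=\lfloor\frac12\log_\theta N\rfloor$.

\subsection{Estimates for the spectral measure}
The first estimate is due to Bufetov and Solomyak~\cite{BS}. We recall its short proof.

\begin{lemma}\label{lem:riesz}
For all $\omega$ and $N$,
$$
\nu(I(\omega,1/2N))\le C\exp\Bigl(-c\sum_{k<Q}\|\omega h_k\|^2\Bigr)+\frac CN.
$$
\end{lemma}
\begin{proof}
Let $m_k$ be the maximum of $|\Phi(\zeta^k(a'),\omega)|/|\zeta^k(a')|$ over all letters $a'$. The word $\zeta^{k+1}(a')$ is a concatenation of images of letters under $\zeta^k$. For each $v\in V$, two of these images are copies of $\zeta^k(a)$ starting at distance $h_k(v)$. Since $|1+e(x)|\le2(1-\|x\|^2)$, we get $m_{k+1}\le(1-c\|\omega h_k\|^2)m_k$.

Any word of length $N$ in $\CL(X)$ is a concatenation of images of letters under $\zeta^Q$, apart from at most $C\theta^Q$ letters at its ends. Hence $|A_N(\omega)|\le m_Q+CN^{-1/2}$, and we apply~\eqref{eq:fejer}.
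\end{proof}

This gives little information near an eigenvalue. There we use instead that the twisted averages converge quickly.

\begin{lemma}\label{lem:eigen}
Fix $C_1>0$ and $0<\rho<1$. There are $C,\kappa>0$, depending also on $C_1$ and $\rho$, such that if $j\ge1$ and $\|\omega h_k\|\le C_1\rho^{k-j}$ for all $k\ge j$, then
$$
\nu(I(\omega,1/2N))\le CN^{-\kappa}\quad\text{for all }N\ge\theta^{4j}.
$$
\end{lemma}
\begin{proof}
We have $Q\ge2j$. Cut $u$ into the blocks $\zeta^Q(v_0),\zeta^Q(v_1),\dots$. Every prefix of $v_0v_1\cdots$ has the form $\xi^m(w_m)\cdots\xi(w_1)w_0$, where the $w_i$ are words over $V$ of bounded length. So the starting position $p$ of any block is a sum of boundedly many entries from each $h_k$ with $k\ge Q$. It follows that
$$
\|\omega p\|\le C\rho^{Q-j}\le CN^{-\kappa}.
$$

Consider an interval $J$ of $N'\ge N$ nonnegative integers. The number $M$ of complete blocks in $J$ is comparable to $N'/\theta^Q\ge N^{1/2}$. By the Perron--Frobenius Theorem applied to $\xi$, the number of these blocks equal to $\zeta^Q(v)$ is $\chi_vM+O(M^{1-\kappa})$, where $\chi_v$ is the frequency of $v$. Therefore
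$$
\frac1{N'}\sum_{n\in J}f(u_n)e(-n\omega)=\frac{\sum_v\chi_v\Phi(\zeta^Q(v),\omega)}{\sum_v\chi_vh_Q(v)}+O(N^{-\kappa}).
$$
The main term depends on neither $J$ nor $N'$. Every word of $\CL(X)$ occurs in $u$, so $|A_N(\omega)-A_{N'}(\omega)|\le CN^{-\kappa}$ at every point of $X$. Letting $N'\to\infty$ and applying~\eqref{eq:fejer} finishes the proof.
\end{proof}

The last estimate adapts the use of Liouville's inequality in~\cite[Section~3]{BMS}.

\begin{lemma}\label{lem:liouville}
Assume that $B|_W$ has no eigenvalue of modulus one. There are $\delta,C_1>0$, $0<\rho<1$, and an integer $C_2\ge5$ with the following property for all large $j$. If $\omega\in[0,1]$ and $\|\omega h_k\|<\delta$ for $j\le k\le C_2j$, then there is $\omega'\in\R$ such that
$$
|\omega-\omega'|\le C_1\theta^{-C_2j}\quad\text{and}\quad\|\omega'h_k\|\le C_1\rho^{k-j}\ \text{ for all }k\ge j.
$$
\end{lemma}
\begin{proof}
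Put $J=C_2j$. For $j\le k\le J$, write $\omega h_k=z_k+e_k$, where $z_k\in\Z^V$ and $|e_k|_\infty<\delta$. The subspace $W$ is rational, so the integer points outside $W$ are at a positive distance from it. Thus $z_k,e_k\in W$ if $\delta$ is small. For $k<J$, the integer vector $Bz_k-z_{k+1}=e_{k+1}-Be_k$ then has norm less than $1$. Hence $z_{k+1}=Bz_k$ and $e_{k+1}=Be_k$.

Let $\Pi$ be the projection of $W$ onto the expanding subspace of $B$, along the contracting subspace. Choose $\rho<1$ larger than the spectral radii of $B$ on the contracting subspace and of $B^{-1}$ on the expanding one. Then $|\Pi e_j|\le C\rho^{J-j}$, and so
$$
|\Pi h_j\wedge\Pi z_j|=|\Pi h_j\wedge\Pi e_j|\le C\theta^j\rho^{J-j}.
$$
Each coordinate of $\Pi h_j\wedge\Pi z_j$ is a fixed linear form with algebraic coefficients, evaluated at integers of size at most $C\theta^{2j}$. By Liouville's inequality, it is either zero or of modulus at least $c\theta^{-Cj}$. For $C_2$ and $j$ large, it must be zero.

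Since $(1-\Pi)h_k$ is bounded, $|\Pi h_k|$ is comparable to $\theta^k$ for large $k$. In particular, $\Pi z_j=\omega'\Pi h_j$ for some $\omega'\in\R$. Applying $B^{J-j}$ gives $(\omega-\omega')\Pi h_J=\Pi e_J$, and so $|\omega-\omega'|\le C\theta^{-J}$. The vector $\omega'h_j-z_j=e_j+(\omega'-\omega)h_j$ is therefore bounded, and it lies in the contracting subspace. Applying $B^{k-j}$ to it gives the second inequality.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:spectral}}
We may assume that $N$ is large and that $\omega\in[0,1]$. It suffices to bound $\nu(I(\omega,1/2N))$ by a negative power of $Q$.

\subsubsection*{No eigenvalue of modulus one}
Suppose that Lemma~\ref{lem:liouville} applies. The interval $[\sqrt Q,Q)$ contains at least $c\log Q$ disjoint intervals of the form $[j,C_2j]$. If each of them contains some $k$ with $\|\omega h_k\|\ge\delta$, then Lemma~\ref{lem:riesz} gives the bound $CQ^{-\kappa}$. Otherwise, Lemma~\ref{lem:liouville} provides some $j\ge\sqrt Q$ and a corresponding $\omega'$. Since $\theta^{C_2j}\le N$ and $C_2\ge5$,
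$$
I(\omega,1/2N)\subset I\bigl(\omega',1/(2\lceil\theta^{4j}\rceil)\bigr).
$$
By Lemma~\ref{lem:eigen}, the latter interval has measure at most $C\theta^{-\kappa j}\le C/Q$.

\subsubsection*{A root of unity}
In the remaining case, there are $p\ge1$ and a nonzero $z\in W\cap\Z^V$ with $B^pz=z$. After multiplying $z$ by an integer, we have $z=G(B)h_0$ for an integer polynomial $G$. Then $z=G(B)h_k$ for every multiple $k$ of $p$. If $m$ is a nonzero entry of $z$, it follows that $\|m\omega\|\le C\|\omega h_k\|$ for all such $k$. If $\|m\omega\|\ge Q^{-1/4}$, then Lemma~\ref{lem:riesz} gives the bound $C\exp(-c\sqrt Q)$.

Otherwise, $\omega$ is within $Q^{-1/4}$ of one of the finitely many points $\omega'\in(m^{-1}\Z)/\Z$. For such a point, the sequence $\omega'h_k\bmod\Z^V$ is eventually periodic. If it is eventually zero we apply Lemma~\ref{lem:eigen}, and if not we apply Lemma~\ref{lem:riesz}. In either case $\nu(I(\omega',r))\le Cr^\kappa$ for all $r>0$. Hence
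$$
\nu(I(\omega,1/2N))\le\nu\bigl(I(\omega',2Q^{-1/4})\bigr)\le CQ^{-\kappa/4}.
$$
This proves Proposition~\ref{prop:spectral}, and with it Theorem~\ref{thm:gap}.\hfill$\square$

\end{document}
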